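\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\T}{{\mathbb{T}}}
\renewcommand{\SS}{{\mathbb{S}}}
\newcommand{\algt}{\mathfrak{t}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short computation of the fundamental group\\ of toric origami manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{toric origami manifold, origami template, fundamental group, covering space, Betti numbers}
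\subjclass[2020]{Primary: 53D20; Secondary: 57S12, 57M10}

\begin{abstract}
A toric origami manifold is described by a template of Delzant polytopes, and Holm and Pires
showed how to read its fundamental group from this template. The group is
$N/N_X\times\pi_1(X)$, where $X$ is the orbit space, $N$ is the lattice of the torus, and $N_X$
is spanned by the facet normals of $X$. We give a short proof of their theorem. The manifold is
the quotient of a contractible space by $N\times\pi_1(X)$, and the elements that have a fixed
point generate $N_X$. The formula then follows from the lifting properties of covering spaces.
We end by recovering the Betti numbers in dimension $4$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Much of the topology of a toric variety is visible in its fan. For instance, its fundamental
group is the quotient of the lattice of the torus by the span of the lattice points in the
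fan \cite{danilov}. Toric origami manifolds, introduced by Cannas da Silva, Guillemin and Pires
\cite{CGP}, have a similar combinatorial description by polytopes glued along facets.
Here the orbit space $X$ may have loops, and the action may have no fixed points. Holm and Pires
\cite[\S 2]{HP-pi1} proved that an orientable toric origami manifold $M$ satisfies
$$
\pi_1(M)\cong N/N_X\times \pi_1(X),
$$
where $N$ is the lattice of the torus and $N_X$ is spanned by the facet normals of $X$.

In this paper, we obtain the formula from a single construction (Theorem~\ref{thm:main}).
The manifold $M$ arises from $\T\times X$ by collapsing the stabilizer subtori. We perform the
same collapse on the universal cover $\R^n\times\widetilde X$. The subtori have now become linear
subspaces, so scaling the first coordinate makes sense on the collapsed space, and shows that it
is contractible. The group $N\times\pi_1(X)$ acts on this space with quotient $M$, and
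$\pi_1(M)$ is this group modulo the elements with fixed points. All the facets and corners of $X$
are handled at once. There is no induction, no appeal to general position or to the van Kampen
theorem, and no division into cases.

Masuda and Park \cite[Proposition~3.1]{MP} first found an epimorphism from
$N/N_X\times\pi_1(X)$ onto $\pi_1(M)$. Holm and Pires showed that it is injective. They exhaust a
cover of $M$ by compact pieces, treat the pieces by a van Kampen induction starting from the
formula for toric varieties, and then consider separately the cases where $N/N_X$ is trivial,
finite and infinite. Zeng \cite{zeng} later gave the simplest proof known to us, valid for all
locally standard actions whose free orbits form a trivial bundle. As we recall it, his argument
follows the pattern of \cite{KMZ}: one discards the strata of codimension at least four by
general position, and attaches neighborhoods of the codimension two strata to the free part by
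repeated use of the van Kampen theorem. Our proof also applies in Zeng's generality
(Remark~\ref{rmk:general}).

The two lemmas that we use are not new, although we prove both. The description of $M$ as a
quotient of $\T\times X$ goes back to Davis and Januszkiewicz \cite{DJ}. The principle of dividing
by the elements with fixed points is Armstrong's \cite{armstrong}, and Noohi \cite{noohi} has
extended it to very general actions. Our contribution is to bring that principle to bear through
the contractible space above. This space is an analogue of the one with a Coxeter group action that
Davis and Januszkiewicz use for small covers \cite[\S 4]{DJ}. Closely related, too, is recent
work of Chenal \cite{chenal}, who builds universal covers of spaces with a simply connected
cross-section from extensions of the acting Lie group, by mostly cohomological methods. When $X$
is simply connected, the universal cover that we obtain is of his type.

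Section~\ref{sec:background} collects the facts about toric origami manifolds that we need.
Section~\ref{sec:pi1} contains the proof of the theorem, and in Section~\ref{sec:betti} we
deduce the Betti numbers in dimension $4$.

\section{Origami manifolds and their orbit spaces}\label{sec:background}

Throughout, $N=\Z^n\subset\R^n$ and $\T=\R^n/N$.

\subsection{Origami templates.}
An {\bf origami form} on a $2n$-manifold is a closed $2$-form $\omega$ such that $\omega^n$
vanishes transversally along a hypersurface, the {\bf fold}, on which $\omega$ has maximal rank
and has as its null foliation a fibration by oriented circles over a compact base.
A {\bf toric origami manifold} is a compact connected $2n$-manifold $M$ with an origami form and
an effective Hamiltonian action of $\T$. We always assume that the fold is co\"orientable. This
is automatic when $M$ is orientable, because the sign of $\omega^n$ then distinguishes the two
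sides of the fold.

Such manifolds are classified by their {\bf origami templates} \cite[Theorem~3.13]{CGP}.
A template is a finite connected graph $G$, without loop edges in our setting, with a Delzant
polytope at each vertex. Each edge specifies a common facet of the polytopes at its ends,
near which these polytopes coincide. Such facets are called {\bf fold facets}, and the fold facets
of any one polytope are pairwise disjoint. Write $q\colon M\to X=M/\T$ for the orbit map.
We use only the following standard description of the action.

\begin{proposition}[{\cite[Lemma~5.1]{HP-top}, \cite[\S\S 2--3]{MP}, \cite[\S 1]{AMPZ}}]
\label{prop:facts}
Let $M$ be a toric origami manifold with co\"orientable fold.
\begin{enumerate}
\item The space $X$ is obtained by gluing the polytopes along the fold facets. It is a compact
manifold with corners, homotopy equivalent to $G$. Its facets are glued from the non-fold facets of
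the polytopes, and each facet $F$ has a primitive normal $\nu_F\in N$, defined up to sign.
\item The action is {\bf locally standard}: $M$ is covered by invariant smooth charts in which,
up to an automorphism of $\T$, the action is coordinatewise rotation on an open subset of $\C^n$.
\item Each $M_F=q^{-1}(F)$ is a closed submanifold of codimension two, fixed by the circle
$\R\nu_F/\Z\nu_F$. In the charts above, these submanifolds are the coordinate hyperplanes.
\end{enumerate}
\end{proposition}

For $x\in X$, let $N_x$ and $\algt_x$ be the integer and real spans of the normals $\nu_F$ with
$x\in F$. By (2) and (3), these normals are part of a basis of $N$, and the stabilizer of the orbit $x$ is the
subtorus $\T_x=\algt_x/N_x$. Since the facets are closed and finite in number, we have
\begin{equation}\label{eq:isotropy}
N\cap\algt_x=N_x, \qquad\mbox{and}\qquad \algt_y\subseteq\algt_x \ \mbox{ for all $y$ near $x$.}
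\end{equation}

\subsection{The topological model.}
The next lemma is well known; see \cite[\S 1]{DJ} for the argument and \cite{KK} for a thorough
treatment of locally standard actions.

\begin{lemma}\label{le:model}
There is an equivariant quotient map $\beta\colon\T\times X\to M$ such that
$\beta(t,x)=\beta(t',x')$ if and only if $x=x'$ and $t-t'\in\T_x$.
\end{lemma}

\begin{proof}
For each facet $F$, form the oriented real blow-up of $M$ along $M_F$, which replaces each point of $M_F$ by
its circle of normal directions. Let $P$ be the fiber product of these blow-ups over $M$, with
$P=M$ if there are no facets. Blowing up is natural under diffeomorphisms, so $\T$ acts on $P$.
Over a standard chart, $P\to M$ is a restriction of the polar coordinate map
$(\SS^1)^n\times[0,\infty)^n\to\C^n$. Hence $P\to X$ is a principal $\T$-bundle. It is trivial, because
$\T$ is connected and $X$ is homotopy equivalent to a graph.

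Let $\beta$ be the composite $\T\times X\cong P\to M$. It is equivariant and covers the identity
of $X$, so it is onto and has the stated fibers. It is a quotient map because $\T\times X$ is
compact and $M$ is Hausdorff.
\end{proof}

\section{The fundamental group of $M$}\label{sec:pi1}

We begin with a form of Armstrong's theorem \cite{armstrong}. Our action will in general have infinite
stabilizers, so we prove the version that we need. The references to \cite{hatcher} are to
the basic facts about covering spaces.

\begin{lemma}\label{le:armstrong}
Let a group $\Gamma$ act by homeomorphisms on a simply connected, locally path-connected space
$W$, with $W/\Gamma$ a manifold. Suppose that each $w\in W$ has an open neighborhood $V$ such that
\begin{equation}\label{eq:slice}
\gamma V\cap V\neq\emptyset \quad\Longrightarrow\quad \gamma w=w \qquad (\gamma\in\Gamma).
\end{equation}
Let $\Gamma_0$ be the normal subgroup generated by the elements that have a fixed point. Then
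$p\colon W/\Gamma_0\to W/\Gamma$ is the universal cover, and its deck group is $\Gamma/\Gamma_0$.
\end{lemma}

\begin{proof}
The image of $V$ in $W/\Gamma_0$ is open. If it meets its translate by $\gamma$, then
$\gamma_0\gamma V$ meets $V$ for some $\gamma_0\in\Gamma_0$. So $\gamma_0\gamma$ fixes $w$, and
$\gamma\in\Gamma_0$. Thus $p$ is a connected normal covering with deck group $\Gamma/\Gamma_0$
\cite[Proposition~1.40]{hatcher}.

Let $E$ be the universal cover of $W/\Gamma$. As $W$ is simply connected, the projection
$W\to W/\Gamma$ lifts to a map $f\colon W\to E$ \cite[Proposition~1.33]{hatcher}. If $\gamma$ fixes
a point, then the lifts $f\circ\gamma$ and $f$ agree at that point, and hence everywhere
\cite[Proposition~1.34]{hatcher}. Therefore $f$ descends to $W/\Gamma_0$. So $p$ factors through
$E$, and the injective map $p_*$ on fundamental groups is trivial. That is, $W/\Gamma_0$ is simply connected.
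\end{proof}

We now construct the action to which the lemma will be applied. Let $\widetilde X$ be the
universal cover of $X$. For $x\in\widetilde X$, we write $\algt_x$ and $N_x$ for the spaces attached to the
image of $x$ in $X$.

\begin{definition}\label{def:W}
Let $N_X\subseteq N$ be the sublattice spanned by the normals $\nu_F$ to the facets of $X$. Set
$$
W=(\R^n\times\widetilde X)\big/\!\sim\,,\qquad\mbox{where }\ (u,x)\sim(v,x)\ \mbox{ when }\ u-v\in\algt_x,
$$
with the quotient topology. The group $\Gamma=N\times\pi_1(X)$ acts on $W$ by
$(a,g)\cdot[u,x]=[u+a,gx]$. This is well defined because $\algt_{gx}=\algt_x$.
\end{definition}

\begin{example}
For $M=\SS^2$ with the rotation action, $W$ is the strip $\R\times[0,1]$ with each boundary line
collapsed to a point. The group $\Gamma=\Z$ translates the strip and fixes these two points, which
become the poles of $\SS^2$.
\end{example}

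\begin{theorem}[Holm--Pires]\label{thm:main}
Let $M$ be an orientable toric origami manifold, or more generally any toric origami manifold with
co\"orientable fold, and let $X$ be its orbit space. Then
$$
\pi_1(M)\cong N/N_X\times\pi_1(X).
$$
\end{theorem}

\begin{proof}
We apply Lemma~\ref{le:armstrong} to the action in Definition~\ref{def:W}.

\smallskip
\noindent{\bf The quotient $W/\Gamma$ is $M$.}
By Lemma~\ref{le:model}, the composite $\R^n\times\widetilde X\to\T\times X\to M$ is a quotient map.
It identifies $(u,x)$ with $(v,y)$ exactly when $y\in\pi_1(X)\cdot x$ and $v-u\in N+\algt_x$. The
quotient map $\R^n\times\widetilde X\to W\to W/\Gamma$ makes the same identifications.

\smallskip
\noindent{\bf The space $W$ is contractible.}
Each $\algt_x$ is a linear subspace, so the homotopy $[u,x]\mapsto[su,x]$, for $0\leq s\leq 1$, is
well defined. It is continuous, since the product of a quotient map with the identity of $[0,1]$ is a quotient
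map. It shows that $W$ is homotopy equivalent to $\widetilde X$, and hence to a tree. Also, $W$ is
locally path-connected, being a quotient of a locally path-connected space.

\smallskip
\noindent{\bf The subgroup $\Gamma_0$ is $N_X$.}
An element $(a,g)$ fixes $[u,x]$ if and only if $g=1$ and $a\in N\cap\algt_x=N_x$. The lattices
$N_x$ together generate $N_X$.

\smallskip
\noindent{\bf Condition \eqref{eq:slice} holds.}
Fix $w=[u,x]$. By \eqref{eq:isotropy}, there is an open neighborhood $U$ of $x$ in $\widetilde X$,
disjoint from its nontrivial translates, with $\algt_y\subseteq\algt_x$ for $y\in U$. As $\algt_x$ is spanned by part of a basis of $N$,
there is an $\varepsilon>0$ such that $\dist(a,\algt_x)\geq2\varepsilon$ for all $a\in N\setminus\algt_x$. Put
$$
V=\big\{\,[v,y]\ :\ y\in U,\ \dist(v-u,\algt_x)<\varepsilon\,\big\}.
$$
Since $\algt_y\subseteq\algt_x$, the inequality does not depend on the representative $v$, so $V$
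is open. If $(a,g)V$ meets $V$, then $g=1$ and $\dist(a,\algt_x)<2\varepsilon$. Hence $a\in\algt_x$,
and $(a,g)$ fixes $w$.

\smallskip
Lemma~\ref{le:armstrong} now gives $\pi_1(M)\cong\Gamma/\Gamma_0=N/N_X\times\pi_1(X)$.
\end{proof}

\noindent
The proof also identifies the isomorphism.

\begin{cor}
The map $\beta_*\colon N\times\pi_1(X)\to\pi_1(M)$ is onto, with kernel $N_X$. In particular, the
epimorphism $\rho\colon N/N_X\times\pi_1(X)\to\pi_1(M)$ of Masuda and Park is an isomorphism.
\end{cor}

\begin{proof}
The map $\R^n\times\widetilde X\to W/\Gamma_0$ is a $\Gamma$-equivariant lift of $\beta$ to universal covers,
so $\beta_*$ is the projection $\Gamma\to\Gamma/\Gamma_0$. By \cite[Proposition~3.1]{MP} and its proof,
$\ker(\rho)$ lies in $N/N_X$, where $\rho$ is induced by the inclusion of a free orbit. There it
agrees with the map induced by $\beta_*$, which is injective.
\end{proof}

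\begin{remark}\label{rmk:general}
The same proof works for any connected locally standard $\T$-manifold of dimension $2n$, compact or
not, whose free orbits form a trivial bundle. This is the setting of \cite{zeng}, and $\nu_F$ is now a
generator of the circle that fixes $M_F$. The bundle $P$ is
trivial because it is trivial over the interior of $X$, whose inclusion in $X$ is a homotopy equivalence.
The map $\beta$ is proper, and so is still a quotient map. The facets are locally finite, which suffices for \eqref{eq:isotropy}.
Finally, $W\simeq\widetilde X$ is simply connected, which is all that Lemma~\ref{le:armstrong} requires.
\end{remark}

\section{The Betti numbers in dimension $4$}\label{sec:betti}

Holm and Pires also found the Betti numbers of $4$-dimensional toric origami manifolds, using a
Mayer--Vietoris sequence \cite[\S 4]{HP-pi1}. These follow quickly from Theorem~\ref{thm:main}.
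As in their paper, we call $M$ {\bf prismatic} if $N/N_X\cong\Z$.

\begin{cor}
Let $M$ be an orientable toric origami manifold of dimension $4$, whose template graph has $L$
vertices and $R$ edges. Then $\chi(M)=\#M^{\T}$. If $M$ is prismatic, then it is homeomorphic to
$\SS^2\times\SS^1\times\SS^1$, and $b^1=b^2=b^3=2$. Otherwise,
$$
b^1=b^3=1+R-L\qquad\mbox{and}\qquad b^2=\#M^{\T}+2R-2L.
$$
\end{cor}

\begin{proof}
A generic element of the Lie algebra of $\T$ generates a vector field that vanishes exactly on $M^{\T}$. Each zero has index
$1$, as we see in a standard chart. So $\chi(M)=\#M^{\T}$ by the Poincar\'e--Hopf theorem.

Each polygon of the template has a non-fold edge, because its fold edges are disjoint. Thus $N_X$
contains a primitive vector $\nu$, and $N/N_X$ is cyclic. If it is finite, then Theorem~\ref{thm:main}
gives $b^1=b^1(G)=1+R-L$. Poincar\'e duality gives $b^3=b^1$ and $b^2=\chi(M)-2+2b^1$, as claimed.

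If it is infinite, then $N_X=\Z\nu$ and all non-fold edges are parallel. In each polygon there are then
at most two of them, and they alternate with the fold edges. So each polygon is a trapezoid with two
fold edges, and $G$ is a cycle. Gluing preserves the height function $\langle\nu,\cdot\,\rangle$, so $X$
is an annulus $[0,1]\times\SS^1$. The stabilizer is the circle $S=\R\nu/\Z\nu$ over the boundary, and is trivial elsewhere.
Write $\T\cong S\times\SS^1$. By Lemma~\ref{le:model}, $M$ is the product of $\SS^1\times\SS^1$ with the space
obtained from $S\times[0,1]$ by collapsing each boundary circle. That space is $\SS^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{armstrong}
M.~A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group},
Proc. Cambridge Philos. Soc. \textbf{64} (1968), 299--301.

\bibitem{AMPZ}
A.~Ayzenberg, M.~Masuda, S.~Park and H.~Zeng, \emph{Toric origami structures on quasitoric manifolds},
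Proc. Steklov Inst. Math. \textbf{288} (2015); arXiv:1409.6855.

\bibitem{CGP}
A.~Cannas da Silva, V.~Guillemin and A.~R. Pires, \emph{Symplectic origami},
Int. Math. Res. Not. IMRN (2011), no.~18, 4252--4293.

\bibitem{chenal}
J.~Chenal, \emph{Polar coordinates and fundamental group}, preprint (2026), arXiv:2607.00737.

\bibitem{danilov}
V.~I. Danilov, \emph{The geometry of toric varieties}, Russian Math. Surveys \textbf{33} (1978), no.~2, 97--154.

\bibitem{DJ}
M.~W. Davis and T.~Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions},
Duke Math. J. \textbf{62} (1991), 417--451.

\bibitem{hatcher}
A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{HP-top}
T.~S. Holm and A.~R. Pires, \emph{The topology of toric origami manifolds},
Math. Res. Lett. \textbf{20} (2013); arXiv:1211.6435.

\bibitem{HP-pi1}
T.~S. Holm and A.~R. Pires, \emph{The fundamental group and Betti numbers of toric origami manifolds},
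Algebr. Geom. Topol. \textbf{15} (2015); arXiv:1407.4737.

\bibitem{KK}
Y.~Karshon and S.~Kuroki, \emph{Classification of locally standard torus actions}, preprint (2025), arXiv:2507.15004.

\bibitem{KMZ}
H.~Kuwata, M.~Masuda and H.~Zeng, \emph{Torsion in the cohomology of torus orbifolds}, arXiv:1604.03138.

\bibitem{MP}
M.~Masuda and S.~Park, \emph{Toric origami manifolds and multi-fans},
Proc. Steklov Inst. Math. \textbf{286} (2014); arXiv:1305.6347.

\bibitem{noohi}
B.~Noohi, \emph{Fundamental groups of topological stacks with slice property}, arXiv:0710.2615.

\bibitem{zeng}
H.~Zeng, \emph{The fundamental group of locally standard $T$-manifolds},
Algebr. Geom. Topol. \textbf{18} (2018), 3031--3035.

\end{thebibliography}

\end{document}
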